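\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\s}{\mathsf s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\en}[1]{\|#1\|_{*}}
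\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The nonrelativistic limit of atoms and molecules in lattice quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Relativistic models of atoms and molecules are meant to approximate quantum electrodynamics (QED), in which the electrons interact with the Dirac sea and with the photon field. We study the QED Hamiltonian itself, with a lattice as ultraviolet cutoff, and with no mean-field approximation, photon mass or spatial cutoff on the interaction. First, using a convexity property of the fermion determinant, we show that low-energy states with $N$ excess electrons are essentially obtained by adding $N$ electrons and photons to the interacting vacuum. Then we prove that, once the energies of the polarized vacuum and of $N$ free electrons are subtracted, the ground state energy of a molecule is given to leading order in the fine structure constant by the many-body Schr\"odinger operator. The ground states converge as well, and all estimates are uniform in the volume.
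\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The energy of a light atom or molecule is given very accurately by the many-body Schr\"odinger operator. This operator is not regarded as fundamental: it should arise from a relativistic theory when the speed of light tends to infinity. The obvious candidate, in which the Dirac operator replaces the Laplacian, is unbounded from below and has no ground state \cite{Der}. One can still look for critical points of its energy among special wave functions. Esteban and S\'er\'e did so for a single Slater determinant \cite{ES1,ES2}, and Levitt for linear combinations of determinants \cite{Lev}. Levitt's solutions converge to minimizers of the multiconfiguration Hartree-Fock energy, which in turn decreases to the Schr\"odinger energy as the number of orbitals grows.

These models stand in for quantum electrodynamics (QED). There the negative energy states are filled, the electromagnetic field is quantized, and a molecule is once more the lowest state of a given charge. One would like to recover the Schr\"odinger energy from this theory directly. Even with an ultraviolet cutoff, there are three obstacles. The interaction changes the vacuum energy by an amount proportional to the volume, so it is not a small perturbation. Each electron has a self-energy of the order of the fine structure constant $\alpha$, much larger than the binding energies, which are of order $\alpha^2$. Finally, photons are massless, so no spectral gap survives in a large volume.

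Earlier work on bound states removes some of these obstacles from the model. Following Chaix and Iracane \cite{CI}, Hainzl, Lewin and Solovej constructed the vacuum without photons and in the mean-field approximation \cite{HLSo}. They point to the full model as a much harder problem. In the same approximation, Hainzl, Lewin and S\'er\'e proved the existence of molecules and their convergence to Hartree-Fock ground states \cite{HLSe}. In nonrelativistic QED, which has photons but no Dirac sea, molecules exist \cite{GLL,LL}, and self-energies and binding energies have been expanded in $\alpha$ \cite{HaS,CH}. Hamiltonians with both photons and positrons have been studied with a spatial cutoff on the interaction \cite{BDG,Tak}. On the side of constructive field theory, Dimock and Hurd analyzed the infrared behavior of Euclidean QED \cite{DH}, and Dimock obtained the nonrelativistic limit of the two-particle sector of massive scalar theories in one space dimension \cite{Dim}.

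In this paper we keep the Dirac sea, the massless photons and all correlations, and derive the Schr\"odinger ground state energy of an arbitrary molecule, uniformly in the volume. We know of no earlier derivation from a model with these features. The ultraviolet cutoff is a lattice. As in \cite{HLSe}, it is an arbitrary but fixed multiple of the electron rest energy.

\section{Definitions}
We set $\hbar=c=1$ and take the lattice spacing as unit of length. Two parameters remain: the bare mass $m>0$, which is fixed, and $\alpha$, which equals $1/c$ in atomic units. We write $g=\sqrt{4\pi\alpha}$.

Let $\Lambda=(\Z/L\Z)^3$, with distance $|x-y|$. Let $\nabla_jf(x)=f(x+e_j)-f(x)$ and $\omega=(\nabla^*\nabla)^{1/2}$. Negative powers of $\omega$ are zero on constants. The one-electron space is $\h=\ell^2(\Lambda,\C^4)=\h_\up\oplus\h_\dn$, split into upper and lower components, on which $\beta=\pm1$. For $\cA:\Lambda\to\R^3$ put $\mathsf U_ju(x)=e^{-i\cA^j(x)}u(x+e_j)$. Wilson's Dirac operator is
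\[
D[\cA]=\begin{pmatrix}M&\Sigma\\ \Sigma&-M\end{pmatrix},\qquad
\Sigma=\sum_{j=1}^3\sigma_j\frac{\mathsf U_j-\mathsf U_j^*}{2i},\qquad
M=m+\sum_{j=1}^3\Big(1-\frac{\mathsf U_j+\mathsf U_j^*}2\Big)\ge m .
\]
It is gauge covariant: $e^{i\chi}D[\cA]e^{-i\chi}=D[\cA+\nabla\chi]$. Time reversal $\mathsf Tu=\sigma_2\bar u$ transforms $\cA$ into $-\cA$. Parity $\mathsf Pu(x)=\beta u(-x)$ transforms $\cA^j(x)$ into $-\cA^j(-x-e_j)$.

We write $D=D[0]$ and $D'(A)=\frac d{d\lambda}D[\lambda A]|_{\lambda=0}$. Let $P_+$ be the positive spectral projector of $D$, and $\h_+=P_+\h$. The kinetic energy $\varepsilon=|D|-m$ is a scalar function of the momentum $p\in(-\pi,\pi]^3$, comparable to $|p|^2$, and
\[
\varepsilon(p)=\frac{|p|^2}{2\bar m}+O(|p|^4),\qquad \bar m=\frac m{1+m}.
\]
On $\bigwedge^N\h$ we put $k=\sum_j\varepsilon(p_j)$.

The Dirac sea contains $2L^3$ particles, so the sector with $N\ge0$ excess electrons is $\mathcal F_N=\bigwedge^{2L^3+N}\h$. We denote by $\Gamma$ and $d\Gamma$ the usual second quantizations. For $u\in\bigwedge^N\h$, we denote by $u\wedge\Phi$ the result of applying the creation operator of $u$ to $\Phi$. The operator $\rho(x)$ is the number of particles at $x$, minus two.

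In the Coulomb gauge, the photon field belongs to
\[
\mathcal T=\Big\{A:\Lambda\to\R^3,\ \nabla^*A=0,\ \sum\nolimits_xA(x)=0\Big\},
\]
and its energy is $H_f=\frac12(-\Delta_A+\|\omega A\|^2)$. Given an external charge $\nu:\Lambda\to\R$, the QED Hamiltonian on $\mathbb H_N=L^2(\mathcal T;\mathcal F_N)$ is
\[
H^\nu=d\Gamma(D[gA])+H_f+\frac\alpha2\sum_{x,y}w(x-y)(\rho-\nu)(x)(\rho-\nu)(y),\qquad w=4\pi\omega^{-2}\delta_0 .
\]
It is a bounded perturbation of $H_f$, so it is self-adjoint with compact resolvent. Let $E(N,\nu)$ be its lowest eigenvalue, and
\[
K=H^\nu-E(0,0),\qquad m_*=E(1,0)-E(0,0).
\]
Thus $m_*$ is the rest energy of a physical electron.

A molecule consists of finitely many nuclei with charges $Z_i>0$ at points $z_i\in\R^3$, in atomic units, with $Z=\sum Z_i$. The Bohr radius is $(\alpha\bar m)^{-1}$ lattice spacings, so we take $\nu=\sum Z_i\delta_{z_i^\alpha}$, where $z_i^\alpha$ is a lattice point nearest to $z_i/(\alpha\bar m)$. Let $I_N$ be the bottom of the spectrum of
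\[
\sum_{j=1}^N\Big(-\frac12\Delta_j-\sum_i\frac{Z_i}{|x_j-z_i|}\Big)+\sum_{j<l}\frac1{|x_j-x_l|}
\quad\text{on }\bigwedge\nolimits^NL^2(\R^3,\C^2),
\]
with $I_0=0$. By the HVZ and Zhislin theorems \cite{RS,Zhi}, $I_N\le I_{N-1}$. When $1\le N<Z+1$, the inequality is strict and $I_N$ is an isolated eigenvalue of finite multiplicity.

For $\varphi$ in this space, we define $\varphi^\alpha\in\bigwedge^N\h_\up$ by averaging $(\alpha\bar m)^{3N/2}\varphi(\alpha\bar m\,\cdot)$ over unit cubes. Here $\Lambda$ is identified with $\Z^3\cap(-L/2,L/2]^3$.

The constants $c,C$ may depend on $m$, $N$ and the nuclei, but never on $\alpha$ or $L$. Any further dependence is shown by a subscript. We always take $\alpha$ small and $L\ge N+3$.

\section{Strategy of proof}
We do not expand the vacuum around the free one. In imaginary time, the Dirac sea gives each path of the electromagnetic field a weight. This weight is positive, and the electron propagator decays uniformly in the field, as in the inequalities of Weingarten \cite{Wei} and Vafa and Witten \cite{VW}. By gauge invariance, the Hessian of its logarithm is $O(\alpha)$ relative to the Maxwell action. The path measure is therefore uniformly log-concave. We control its covariances by the methods of Brascamp and Lieb \cite{BL} and Helffer and Sj\"ostrand \cite{HS}, in the form used for gradient fields in \cite{NS,CS}.

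A lower bound on the energy must cover all states, including those with a disturbed sea. We represent a state by a function of the past of the field. The evolution forgets the past exponentially fast, apart from the present value of the photon field. An inequality of Lasota-Yorke type \cite{LY} turns this into Theorem \ref{t1}.

We then dress each electron with its first-order photon cloud, as in nonrelativistic QED \cite{HaS,CH}. The remaining part of the self-energy is never computed. It is produced by applying $e^{-tK}$, as in lattice spectroscopy \cite{LW}, and it cancels in the final result because distant electrons are almost independent. Soft photons are handled by an $L^r$ estimate on covariances with $r<2$, and by a pigeonhole argument over energy scales.

\section{Results}
\begin{theorem}[Structure of low-energy states]\label{t1}
Let $N\ge0$. For $\alpha$ small enough, depending only on $m$ and $N$, the following holds for all $L$ and $\nu$. The operator $H^0$ has a nowhere vanishing normalized ground state $\Omega\in\mathbb H_0$, and $K\ge Nm$ on $\mathbb H_N$. Let $d\mu_0=|\Omega(A)|^2dA$, and define
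\[
J:L^2(\mu_0;\textstyle\bigwedge^N\h)\to\mathbb H_N,\qquad (J\phi)(A)=\phi(A)\wedge\Omega(A).
\]
Then $\|J\|\le C$, and the restriction $J_\up$ of $J$ to $L^2(\mu_0;\bigwedge^N\h_\up)$ satisfies $J_\up^*J_\up\ge c$. The projector $Q$ on the orthogonal complement of the range of $J_\up$ satisfies
\[
\|Qe^{-t(K-Nm)}Q\|\le C(e^{-ct}+\sqrt\alpha),\qquad t\ge0 .
\]
\end{theorem}

Our main result is the following.

\begin{theorem}[Nonrelativistic limit]\label{t2}
For every $m>0$, every molecule and every $N\ge1$, as $\alpha\to0$ and $\alpha L\to\infty$,
\[
E(N,\nu)=E(0,\nu)+Nm_*+\alpha^2\bar m\,\big(I_N+o(1)\big).
\]
Suppose moreover that $N<Z+1$, and let $\varphi_1,\dots,\varphi_d$ be a basis of the Schr\"odinger ground states. Then, for any normalized ground states $\Psi$ of $H^\nu$ in $\mathbb H_N$, there are $f_i\in L^2(\mu_0)$ such that
\[
\Big\|\Psi-\sum_{i=1}^df_i(A)\,\varphi_i^\alpha\wedge\Omega\Big\|\to0 .
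\]
\end{theorem}

The condition $\alpha L\to\infty$ only says that the box is much larger than the molecule. There is no upper bound on $L$, and one may let $L\to\infty$ first. Since $I_N<I_{N-1}$ for $N<Z+1$, we obtain

\begin{corollary}[Binding]
Let $1\le N<Z+1$. For $\alpha$ small enough and $\alpha L$ large enough,
\[
E(N,\nu)\le E(N-n,\nu)+nm_*-c\,\alpha^2,\qquad 1\le n\le N .
\]
\end{corollary}

\begin{remark}
The factor $\bar m/m$ is a lattice artifact, which tends to $1$ as the cutoff is raised ($m\to0$). Our smallness condition on $\alpha$ depends on $m$. We do not remove the cutoff at fixed $\alpha$, and we make no claim about the physical value of $\alpha$.
\end{remark}

\section{Proof of Theorem \ref{t1}}
\subsection{The Dirac propagator in imaginary time}
Let $\cA_t$ be piecewise continuous on $[t_-,t_+]$, and let $\partial_tU(t,s)=-D[\cA_t]U(t,s)$ with $U(s,s)=1$. Let $\Phi^\circ$ be a unit Slater determinant of $\h_\dn$, and put
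\[
\cV_t=U(t,t_-)\h_\dn,\qquad \cW_t=U(t,t_+)\h_\up,\qquad \cZ=\ip{\Phi^\circ,\Gamma(U(t_+,t_-))\Phi^\circ}.
\]

\begin{lemma}[Bounds uniform in the field]\label{l1}
\begin{enumerate}[(i)]
\item We have $\h=\cW_t\oplus\cV_t$. Let $\cP(t)$ be the projection on $\cW_t$ along $\cV_t$. Let $G(t,s)=U(t,s)\cP(s)$ for $t\ge s$, and $G(t,s)=-U(t,s)(1-\cP(s))$ for $t<s$. For some $\kappa\in(0,m/10]$ depending only on $m$,
\[
\|G(t,s)\|\le Ce^{-m|t-s|},\qquad |G(t,s)(x,y)|\le Ce^{-10\kappa(|t-s|+|x-y|)} .
\]
Moreover $\re\ip{u,\cP(t)u}\ge\frac12|u|^2$ for $u\in\h_\up$.
\item $\cZ$ is real, even in $\cA$, and $\cZ\ge c_L\,|\Gamma(U(t_+,t))^*\Phi^\circ|\,|\Gamma(U(t,t_-))\Phi^\circ|$.
\item Let $\Phi$ be a unit Slater determinant of $\cV_s$, $\Psi\in\mathcal F_N$, $U=U(t_+,s)$ and $\tau=t_+-s$. Then $\Gamma(U)\Psi=v\wedge\Gamma(U)\Phi+R$, where $v\in\bigwedge^N\h_\up$ and
\[
|v|\le C_Le^{-Nm\tau}|\Psi|,\qquad |R|\le C_Le^{-(N+2)m\tau}|\Gamma(U)\Phi|\,|\Psi| .
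\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mathsf q(u)=\ip{u,\beta u}$ and $C_0=\sup_\cA\|D[\cA]\|/m$. Along a solution of $\dot u=-D[\cA_t]u$,
\[
\dot{\mathsf q}=-2\ip{u,Mu}\le-2m|u|^2,\qquad \big|\tfrac d{dt}|u|^2\big|\le-C_0\dot{\mathsf q}.
\]
If $u(t_+)\in\h_\up$, then $\mathsf q=|u|^2$ at $t_+$. Hence $|u|^2\le C_0\mathsf q$ throughout, and $\dot{\mathsf q}\le-2m\mathsf q$. Likewise, if $u(t_-)\in\h_\dn$, then $|u|^2\le-C_0\mathsf q$, and $u$ decays at rate $m$ backwards in time. For $u\in\cW_t$ and $v\in\cV_t$ we get
\[
|u|^2+|v|^2\le C_0(\mathsf q(u)-\mathsf q(v))\le C_0|u+v|\,|u-v| .
\]
This gives the decomposition, a bound on $\cP$, and the first estimate.

Conjugation by $e^\chi$, with $|\nabla\chi|$ small, preserves $\h_\up$ and $\h_\dn$ and changes $D[\cA]$ by a small operator. The same argument then applies with rate $m/2$, and gives the second estimate. Finally, for $u\in\h_\up$ and $v=\cP u$, the signs of $\mathsf q(v)$ and $\mathsf q(v-u)$ give $|v_\up-u|\le|v_\dn|\le|v_\up|$, which is the last claim.

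(ii) Let $U=U(t_+,t_-)$, so that $\cZ=\det U_{\dn\dn}$ and $\det U=1$. The matrix $\Upsilon=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$ anticommutes with $D[\cA]$, so $\Upsilon U\Upsilon=(U^*)^{-1}$. By Jacobi's identity for complementary minors, $\cZ=\overline{\det(U^{-1})_{\up\up}}=\overline\cZ$. Time reversal then shows that $\cZ$ is even.

The two vectors in (ii) are Slater determinants of $\cW_t^\perp$ and $\cV_t$, and their scalar product is $\cZ$. The bound on $\cP$ gives the inequality for $|\cZ|$. All of this also holds for $D^\lambda=m\beta+\lambda(D[\cA]-m\beta)$, $0\le\lambda\le1$. Since $\cZ>0$ at $\lambda=0$, it stays positive.

(iii) Expand $\Psi$ in $\bigoplus_{j\ge0}\bigwedge^{N+j}\cW_s\wedge\bigwedge^{2L^3-j}\cV_s$. On the $j$-th summand, the norm of $\Gamma(U)$ is at most $C_L\|U|_{\cW_s}\|^{N+j}\|(U|_{\cV_s})^{-1}\|^j|\Gamma(U)\Phi|$. Now use (i).
\end{proof}

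$G$ is the Green function of $\partial_t+D[\cA_t]$, so its derivatives with respect to the field follow from
\begin{equation}\label{res}
\delta G(t,s)=-\int G(t,t')\,\delta D(t')\,G(t',s)\,dt' .
\end{equation}
If $G'$ belongs to a larger interval, then
\[
(G'-G)(t,s)=G(t,t_-)G'(t_-,s)-G(t,t_+)G'(t_+,s).
\]
Hence $G$ and its derivatives converge as $t_\pm\to\pm\infty$, uniformly in the field, and (i) and (iii) extend to infinite intervals. For $\cA=0$ on $\R$ we have $\cP=P_+$.

\subsection{The vacuum and its path measure}
A path is a pair $\xi=(\theta,A)$, where $A_t\in\mathcal T$, $\theta_t$ is a function of mean zero on $\Lambda$, and $\theta_0=0$. We apply the above to $\cA=g(A+\nabla\theta)$. From now on $U(t,s)$ stands for $e^{-ig\theta_t}U(t,s)e^{ig\theta_s}$, and $G$, $\cP$, $\cV_t$, $\cW_t$ are transformed accordingly. This changes neither $\cZ$ nor Lemma \ref{l1}. By gauge covariance, $U(t,s)$ now depends only on $A$ and on the increments of $\theta$ in $[s,t]$.

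Let $d\mathbb W$ be the product of the path measure of $e^{-tH_f}$ and the law of the Brownian motion $\theta$ with covariance $|t|\omega^{-2}$. The Gaussian average of $e^{-ig\ip{\rho-\nu,\theta_t}}$ is the semigroup of the Coulomb term. Expanding in the bounded operator $d\Gamma(D[gA])$, we obtain the Feynman-Kac formula
\begin{equation}\label{FK}
e^{-tH^\nu}(A',A)=\int_{A_0=A,\ A_t=A'}e^{ig\ip{\nu,\theta_t}}\,\Gamma(U(t,0))\,d\mathbb W .
\end{equation}

Let $\Omega_T(A)=e^{-TH^0}(A,0)\Phi^\circ$. By the spectral theorem and elliptic regularity, $\Omega_T/\|\Omega_T\|$ converges in $L^2$ and in $C^\infty_{\rm loc}$ to an eigenvector $\Omega$. By Lemma \ref{l1}, the norm of $\Gamma(U(T,0))$ on $\mathcal F_N$ is at most $C_Le^{-NmT}\cZ_{[0,T]}$. In particular, lengthening the interval by one changes $\cZ$ by a factor between $c_L$ and $C_L$. Since the kernel of $e^{-H_f}$ is positive, \eqref{FK} gives, for bounded $\Psi\in\mathbb H_N$ of compact support,
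\[
|(e^{-TH^\nu}\Psi)(A)|\le C_{L,\Psi}\,e^{-NmT}|\Omega_{T+1}(A)|,\qquad |\Omega_{T+1}(A)|\ge c_L\big(e^{-H_f}|\Omega_T|\big)(A).
\]
It follows that $\Omega$ is a ground state, that $K\ge Nm$, and that $\Omega$ vanishes nowhere.

Let $\gamma$ be the Gaussian probability measure given by $d\mathbb W$ on $[-T,T]$ with $A_{\pm T}=0$. Let $\mu^T$ be the probability measure proportional to $\cZ\,d\gamma$. It is even, and invariant under spatial translations and parity. The convergence of $\Omega_T$ shows that $\mu^T$ converges, in total variation on bounded time intervals, to a stationary measure $\mu$. Under $\mu$, the law of $A_t$ is $\mu_0$. We write $\E$ for the expectation under $\mu$, and $\E_-$ for the conditional expectation given the path before time $0$.

Let $\Phi_0$ be a unit Slater determinant of $\cV_0$, for $t_-=-\infty$. The following facts hold for finite $T$ by \eqref{FK} and Lemma \ref{l1}(ii), and pass to the limit. First,
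\begin{equation}\label{phi0}
|\ip{\Omega(A_0),\Phi_0}|\ge c_L|\Omega(A_0)|,\qquad
\E\Big[\frac{\Phi_0}{\ip{\Omega(A_0),\Phi_0}}\,\Big|\,A_0\Big]=\frac{\Omega(A_0)}{|\Omega(A_0)|^2}.
\end{equation}
Second, the conditional law of the path on $[0,t]$, given its past, is
\begin{equation}\label{doob}
e^{tE(0,0)}\,\frac{\ip{\Omega(A_t),\Gamma(U(t,0))\Phi_0}}{\ip{\Omega(A_0),\Phi_0}}\,d\mathbb W .
\end{equation}
Third, Slater determinants $\Phi'$ of $\cW_t^\perp$ and $\Phi$ of $\cV_t$ satisfy Wick's rule
\[
\ip{u'\wedge\Phi',u\wedge\Phi}=\ip{\Phi',\Phi}\ip{u',\cP(t)^{\otimes N}u}.
\]
Therefore, with $G$ the Green function on $\R$,
\begin{equation}\label{wick}
\ip{J\phi',e^{-tK}J\phi}=\E\big\langle\phi'(A_t),\,e^{ig\ip{\nu,\theta_t}}G(t,0)^{\otimes N}\phi(A_0)\big\rangle .
\end{equation}
In particular $\|J\|\le C$.

\subsection{Convexity of the action}
We work here on $[-T,T]$, with constants independent of $T$. For a variation $\eta=(\vartheta,a)$ of the path, let $\|\eta\|_q$ be the $L^q([-T,T]\times\Lambda)$ norm of $(\nabla\dot\vartheta,\dot a,\nabla a)$. Then $\|\cdot\|_2$ is the Cameron-Martin norm of $\gamma$. We write $\grad$ for the associated gradient, $\partial_\eta$ for directional derivatives, and $S=-\log\cZ$.

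\begin{lemma}[Hessian of the action]\label{l2}
For $1<q<\infty$ with conjugate exponent $q'$, and at every path,
\[
|S''[\eta,\eta']|\le C_qg^2\|\eta\|_q\|\eta'\|_{q'} .
\]
For $q=2$, the variations may have a jump, whose $\ell^2$ norm is then added to $\|\cdot\|_2$. Finally, suppose that $\eta'$ vanishes for $t\le0$, and that $\eta$ equals a constant $(\vartheta,a)$ before a time $s<0$ and vanishes afterwards. Then
\[
|S''[\eta,\eta']|\le Cg^2e^{-\kappa|s|/2}(\|\nabla\vartheta\|+\|a\|)\,\|\eta'\|_2 .
\]
\end{lemma}
\begin{proof}
Differentiating $\log\cZ$ along the family $D^\lambda$ gives $S=\mathrm{const}+\int\sum_xS_{t,x}\,dt$, where
\[
S_{t,x}=\int_0^1\tr_{\C^4}\big[(D[\cA_t]-m\beta)(1-\cP^\lambda(t))\big](x,x)\,d\lambda
\]
and $\cP^\lambda$ is taken without the phases $e^{\pm ig\theta}$. Each $S_{t,x}$ is invariant under $\cA\to\cA+\nabla\chi$ with $\chi$ independent of time. By \eqref{res} and Lemma \ref{l1},
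\[
|S_{t,x}''[\eta,\eta']|\le Cg^2\mathsf n_{t,x}(\eta)\mathsf n_{t,x}(\eta'),\qquad
\mathsf n_{t,x}(\eta)=\inf_\chi\sup_{s,y}e^{-\kappa(|s-t|+|y-x|)}|a_s+\nabla\vartheta_s-\nabla\chi|(y).
\]
Choose $\chi(y)=\vartheta_t(y)+a_t(x)\cdot(y-x)$, with $y-x\in(-L/2,L/2]^3$. Then
\[
\mathsf n_{t,x}(\eta)\le C\sum_ye^{-\kappa|y-x|}\Big(|\nabla a_t(y)|+\int e^{-\kappa|s-t|}\big(|\dot a_s|+|\nabla\dot\vartheta_s|\big)(y)\,ds\Big)+CLe^{-\kappa L/2}|a_t(x)| ,
\]
where the last term comes from the discontinuity of $y-x$. Since $a_t$ has mean zero, $\|a_t\|_{\ell^q}\le CL\|\nabla a_t\|_{\ell^q}$. The inequalities of Young and H\"older give the first claim. A jump is a Dirac mass in the time derivative, and is covered by the same bound.

For the last claim, the choice $\chi=0$ gives
\[
\|\mathsf n_{t,\cdot}(\eta)\|_{\ell^2}\le C\min(1,e^{-\kappa(t-s)})(\|\nabla\vartheta\|+\|a\|),
\]
while $\|\mathsf n_{t,\cdot}(\eta')\|_{\ell^2}\le Ce^{-\kappa|t|}\|\eta'\|_2$ for $t<0$. Integrate over $t$.
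\end{proof}

Let $\xi^\tau$ be the Langevin process of $\mu^T$, that is, the Ornstein-Uhlenbeck process of $\gamma$ with the additional drift $-\grad S$. As $S$ is smooth with bounded derivatives, this process is reversible, with Dirichlet form $\int\|\grad X\|_2^2\,d\mu^T$ (see \cite{DZ}). Its derivative $\mathcal I_\tau$ with respect to the initial point solves $\dot{\mathcal I}=-(1+S'')\mathcal I$, so that $\|\mathcal I_\tau\|\le e^{-\tau/2}$. Integrating the semigroup over $\tau$ gives the Helffer-Sj\"ostrand formula
\begin{equation}\label{cov}
\Cov(Y,X)=\int\partial_{v[X]}Y\,d\mu^T,\qquad v[X](\xi)=\int_0^\infty\E_\xi\big[\mathcal I_\tau^*\grad X(\xi^\tau)\big]d\tau .
\end{equation}
Here $\E_\xi$ is the expectation for the process started at $\xi$, and $\Cov$ is bilinear. In particular, we have the Poincar\'e inequality
\begin{equation}\label{poinc}
\Var X\le2\,\E\|\grad X\|_2^2 .
\end{equation}
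It also holds after conditioning on $A_0$ or on the past, since this only replaces $\gamma$ by a Gaussian measure with a smaller Cameron-Martin space. We will apply \eqref{cov} and \eqref{poinc} to $\mu^T$, and then let $T\to\infty$ in the resulting inequalities.

\subsection{Proof of Theorem \ref{t1}}
\step{Step 1: lower bound on $J_\up$} By \eqref{wick}, $J_\up^*J_\up$ is multiplication by $\E[\cP_{\up\up}(0)^{\otimes N}|A_0]$. By \eqref{res} and \eqref{poinc}, the conditional variance of $\cP(0)(x,y)$ is at most $Cg^2e^{-2\kappa|x-y|}$. By Schur's test, $J_\up^*J_\up$ is within $Cg$ of $\E[\cP_{\up\up}(0)|A_0]^{\otimes N}$. This last operator is at least $2^{-N}$, by Lemma \ref{l1}(i).

\step{Step 2: states as functions of the past} For $\Psi\in\mathbb H_N$, define the random vector $f_\Psi\in\bigwedge^N\h_\up$ by
\[
\ip{f_\Psi,u}=\frac{\ip{\Psi(A_0),u\wedge\Phi_0}}{\ip{\Omega(A_0),\Phi_0}},\qquad u\in\textstyle\bigwedge^N\h_\up .
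\]
By \eqref{phi0}, $f_\Psi\in L^2(\mu)$ and $\E[f_\Psi|A_0]=J_\up^*\Psi$.

Let $f_\Psi^t$ be the same function of the path shifted by $t$, and let $G_t$ be the Green function on $(-\infty,t]$. The vector $G_t(t,0)u$ lies in $\h_\up$, and equals $U(t,0)u$ modulo $\cV_t$. Hence \eqref{FK}, \eqref{doob} and Wick's rule give
\begin{equation}\label{evol}
f_{e^{-tK}\Psi}=\E_-[Y^*f_\Psi^t],\qquad f_{J_\up\phi}=\E_-\big[(\cP_{\up\up}(0)^{\otimes N})^*\big]\phi(A_0),
\end{equation}
where $Y=e^{ig\ip{\nu,\theta_t}}G_t(t,0)_{\up\up}^{\otimes N}$. Note that $\|Y\|\le Ce^{-Nmt}$.

For $s<0$, let $\mathsf d_sf[\zeta]$ be the derivative of $f$ along the variation equal to $(\omega^{-1}\zeta^1,\zeta^2)$ before time $s$, and to zero afterwards. Let $|\mathsf d_sf|$ be its Hilbert-Schmidt norm, with $\zeta=(\zeta^1,\zeta^2)$ measured in $\ell^2$, and put
\[
\sn f^2=\E\int_{-\infty}^0e^{\kappa|s|/2}|\mathsf d_sf|^2\,ds .
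\]
At fixed $A_0$, $f_\Psi$ is a smooth function of $\cV_0=\ker G_0(0,0)$. By \eqref{res} and \eqref{phi0},
\[
|\mathsf d_sf_\Psi|\le C_Le^{-2m|s|}|\Psi(A_0)|/|\Omega(A_0)|,
\]
so $\sn{f_\Psi}<\infty$. If $\eta$ vanishes at time $0$, then $\partial_\eta f=-\int\mathsf d_sf[(\omega\dot\vartheta_s,\dot a_s)]\,ds$. Thus \eqref{poinc}, conditioned on $A_0$, yields
\begin{equation}\label{pc}
\|f_\Psi\|_{L^2(\mu)}\le\sqrt2\,\sn{f_\Psi}\qquad\text{if }J_\up^*\Psi=0 .
\end{equation}

\step{Step 3: contraction} For a vector-valued function $F$ of the path,
\[
\mathsf d_s\E_-F=\E_-\mathsf d_sF-\Cov_-(F,\mathsf d_sS).
\]
By \eqref{poinc} and the last part of Lemma \ref{l2}, the conditional variance of $\mathsf d_sS[\zeta]$ is at most $Cg^4e^{-\kappa|s|}\|\zeta\|^2$. By Bessel's inequality, the Hilbert-Schmidt norm of the covariance term is therefore at most $Cg^2e^{-\kappa|s|/2}(\E_-|F|^2)^{1/2}$.

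Next, as $\zeta$ runs over an orthonormal basis, the variations $b=\nabla\omega^{-1}\zeta^1+\zeta^2$ satisfy $\sum_\zeta|b(x)|^2\le C$ at every $x$. Together with \eqref{res}, this gives
\[
|\mathsf d_sY^*u|\le Cge^{-Nmt-2m|s|}|u|,
\]
and the same bound, with $t=0$, for $\cP(0)^{\otimes N}$. Finally, $\mathsf d_s(f^t)=(\mathsf d_{s-t}f)^t$. From \eqref{evol} and the stationarity of $\mu$, we conclude that
\begin{equation}\label{LY}
\sn{f_{e^{-t(K-Nm)}\Psi}}\le Ce^{-\kappa t/4}\sn{f_\Psi}+Cg\|f_\Psi\|_{L^2(\mu)},\qquad \sn{f_{J_\up\phi}}\le Cg\|\phi\| .
\end{equation}

\step{Step 4: conclusion} For $t>0$, the operator $Qe^{-t(K-Nm)}Q$ is compact and nonnegative. Let $\Psi=Q\Psi$ be an eigenvector for its norm $\varrho$, and put $\Psi'=e^{-t(K-Nm)}\Psi$. Then
\[
\varrho\Psi=\Psi'-J_\up(J_\up^*J_\up)^{-1}J_\up^*\Psi',\qquad \|J_\up^*\Psi'\|\le\|f_{\Psi'}\|_{L^2(\mu)}\le C\|f_\Psi\|_{L^2(\mu)} .
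\]
By Step 1, \eqref{pc} and \eqref{LY},
\[
\varrho\sn{f_\Psi}\le C(e^{-\kappa t/4}+g)\sn{f_\Psi}.
\]
This is the desired bound, unless $\sn{f_\Psi}=0$.

In that case $f_\Psi=0$ and $\Psi'=\varrho\Psi$. By \eqref{FK} and \eqref{doob},
\[
\ip{\Psi,e^{-\tau K}\Psi}=\E\bigg[e^{ig\ip{\nu,\theta_\tau}}\frac{\ip{\Psi(A_\tau),\Gamma(U(\tau,0))\Psi(A_0)}}{\ip{\Omega(A_\tau),\Gamma(U(\tau,0))\Phi_0}}\,\frac{\ip{\Omega(A_0),\Phi_0}}{|\Omega(A_0)|^2}\bigg].
\]
Insert the decomposition of Lemma \ref{l1}(iii). Its first term does not contribute, because $f^\tau_\Psi=0$. By \eqref{phi0}, the second contributes at most $C_Le^{-(N+2)m\tau}\|\Psi\|^2$. Letting $\tau\to\infty$ gives $\varrho\le e^{-2mt}$, and Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}
We assume from now on that $\alpha L\ge1$. The arguments also apply when $N=0$ or when there are no nuclei, and we will use both cases at the end.

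\subsection{The photon field}
Let $\cL\ge0$ be the operator on $L^2(\mu_0)$ with quadratic form $\frac12\|\nabla_Af\|^2$, and put $\mathcal M_tf=\E[f(A_t)|A_0]$.

\begin{lemma}[Photon dynamics]\label{l3}
We have
\[
\|\mathcal M_t-e^{-t\cL}\|\le C_tg^2,\qquad |\ip{f',(\mathcal M_t-e^{-t\cL})f}|\le C_tg^2\|\nabla_Af'\|\,\|\nabla_Af\| .
\]
If $f$ lies in the spectral subspace $\{\cL\le\delta\}$, then $\|\omega^{1/30}\nabla_Af\|\le C\delta^{1/30}\|\nabla_Af\|$.
\end{lemma}
\begin{proof}
By \eqref{FK}, $\ip{\Omega_T(A'),\Omega_T(A)}$ is the integral of $\cZ$ over paths that jump from $A$ to $A'$ at time $0$. It therefore equals
\[
e^{-TH_f}(A,0)\,e^{-TH_f}(A',0)\,e^{F(A,A')},\qquad F(A,A')=\log\int\cZ\big(\xi+\eta_-(A)+\eta_+(A')\big)\,d\gamma(\xi|A_0=0).
\]
Here $\eta_\pm(B)$ is $\sinh((T-|t|)\omega)\sinh(T\omega)^{-1}B$ for $\pm t>0$, and zero otherwise. Its squared norm tends to $\ip{B,\omega B}$ as $T\to\infty$.

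Second derivatives of $F$ have the form $-\E S''[\eta,\eta']+\Cov(\partial_\eta S,\partial_{\eta'}S)$, and are bounded by Lemma \ref{l2} and \eqref{poinc}. We take the second derivative along $A=A'$, where there is no jump, and the mixed derivative in $A$ and $A'$. With $\hat\Omega=\Omega/|\Omega|$, we obtain as $T\to\infty$
\[
-\mathrm{Hess}\log|\Omega|^2\ge(2-Cg^2)\,\omega\ge\omega,\qquad |\partial_B\hat\Omega|\le Cg\|B\| .
\]
Also $\ip{\hat\Omega,\partial_B\hat\Omega}=0$, because $F$ is real.

The first inequality and Bochner's formula give $\|\omega^{1/2}\nabla_Af\|\le2\|\cL f\|$. The last claim of the lemma follows by interpolation.

For $N=0$ and $\nu=0$, the map $J$ is an isometry and $\mathcal M_t=J^*e^{-tK}J$. Moreover $KJ=J\cL+\mathsf R$, where $\mathsf Rf=-|\Omega|\,\partial_{\nabla_Af}\hat\Omega$. Thus $J^*\mathsf R=0$ and $\|\mathsf Rf\|\le Cg\|\nabla_Af\|$. Applying Duhamel's formula twice,
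\[
\mathcal M_t-e^{-t\cL}=\iint_{s,s'>0,\ s+s'<t}(\mathsf Re^{-s'\cL})^*e^{-(t-s-s')K}\,\mathsf Re^{-s\cL}\,ds\,ds' .
\]
Since $\|\mathsf Re^{-s\cL}f\|\le Cg\min(\|\nabla_Af\|,s^{-1/2}\|f\|)$, both estimates follow.
\end{proof}

The photon cloud of an electron at rest is the function $\s(A):\Lambda\to\C^{4\times4}$ defined by
\begin{equation}\label{cloud}
\s(A)u=-(\varepsilon+\omega)^{-1}P_+D'(A)P_+u\qquad\text{for every constant spinor }u .
\end{equation}
The map $A\mapsto\s(A)$ is a Fourier multiplier. The numerator of its symbol is smooth. It vanishes at $p=0$, where $P_+$ projects on the upper components and $D'$ is off-diagonal. The symbol therefore has derivatives of order $n$ bounded by $C_n|p|^{-n}$.

We use the Marcinkiewicz multiplier theorem, transferred to tori and lattices \cite{Gra}. It shows that such multipliers are bounded on $\ell^q(\Lambda)$ for $1<q<\infty$, uniformly in $L$. Define
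\[
|\eta|_x=\sup_{s,y}e^{-\kappa(|s|+|y-x|)}\big(|\vartheta_s|+|a_s|+|\s(a_s)|\big)(y),
\]
and fix the conjugate exponents $r=11/7$ and $r'=11/4$.

\begin{lemma}[$L^q$ estimates]\label{l4}
Let $q\in\{r,2,r'\}$ and $q^*=3q/(3-q)$. Uniformly in $T$:
\begin{enumerate}[(i)]
\item if a linear functional satisfies $|\ell(\eta)|\le\|\eta\|_{q'}$, then $\|\grad\ell\|_q\le C$;
\item $\big(\sum_x|\eta|_x^{q^*}\big)^{1/q^*}\le C\|\eta\|_q$;
\item $\|a_t\|\le C\|\omega^{-1/30}a_t\|\le C\|\eta\|_r$ for every $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Hahn-Banach theorem, (i) amounts to the $L^q$ boundedness of the orthogonal projector on the fields $(\nabla\dot\vartheta,\dot a,\nabla a)$. After reflection at the times $\pm T$, this projector is built from the multipliers $\zeta_i\bar\zeta_j/|\zeta|^2$, where $\zeta$ is the symbol of $\nabla$ or of $(\partial_t,\nabla)$. The multiplier theorem applies to these.

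For (ii), bound the supremum over $s$ by the weighted integral of $|\dot\vartheta|$, $|a|$, $|\dot a|$, $|\s(a)|$ and $|\s(\dot a)|$. At each time, use the Sobolev inequality $\|f\|_{\ell^{q^*}}\le C\|\nabla f\|_{\ell^q}$ for functions of mean zero, the inclusion $\ell^q\subset\ell^{q^*}$, and the boundedness of $\s$. Then apply H\"older's inequality in time.

For (iii), extend $a$ by zero and write $a_t=\int_0^\infty e^{-s\omega}(\omega a-\dot a)_{t+s}\,ds$. Since $1/r-1/2=3/22$, the inequalities of H\"older and Hausdorff-Young give
\[
\|\omega^{-1/30}e^{-s\omega}(\omega a-\dot a)\|\le C(1+s)^{1/30-9/22}\big(\|\nabla a\|_{\ell^r}+\|\dot a\|_{\ell^r}\big).
\]
The factor in front belongs to $L^{r'}(ds)$, because $9/22-1/30>4/11$.
\end{proof}

By (i) and Lemma \ref{l2}, $S''$ has norm $O(g^2)$ for each of the three norms $\|\cdot\|_q$. In these norms, therefore,
\begin{equation}\label{flow}
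\|\mathcal I_\tau\|,\ \|\mathcal I_\tau^*\|\le e^{-\tau/2},\qquad \|\mathcal I_\tau^*-e^{-\tau}\|\le Cg^2\tau e^{-\tau/2}.
\end{equation}

Let $\x$ be a finite family of points, and $|\eta|_\x=\sum_{x\in\x}|\eta|_x$. We call $X$ a \emph{local variable at $\x$ of size $b$} if it is a function of $g\xi$ and
\[
|\partial_{\eta_1}\cdots\partial_{\eta_n}X|\le bg^n|\eta_1|_\x\cdots|\eta_n|_\x,\qquad 0\le n\le4 .
\]
We write $X^0+gX^1$ for its Taylor polynomial of degree one at $\xi=0$.

\begin{lemma}[Local variables]\label{l5}
There are random variables $\Theta_x\ge1+|\xi|_x$, with all moments bounded, such that under $\mu^T$
\begin{equation}\label{phib}
\E\big[\Theta_x^2|f(A_t)|^2\big]\le C\,\E\big[(|f|^2+|\nabla_Af|^2)(A_t)\big].
\end{equation}
Every local variable at $\x$ of size $b$ satisfies
\begin{equation}\label{vloc}
v[X]=g\grad X^1+v',\qquad \|\grad X^1\|_r\le Cb,\qquad \|v'\|_r\le Cbg^2\sum_{x\in\x}\Theta_x .
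\end{equation}
\end{lemma}
\begin{proof}
Linear functionals $\ell$ of the path have mean zero. By \eqref{poinc}, their $L^n$ norms are at most $C_n\|\grad\ell\|_2$. For $\theta_s(y)$, $A_s(y)$ and $\s(A_s)(y)$, the square of this gradient norm is at most $C(1+|s|)$. For their increments in time, it is at most $C|s-s'|$. Kolmogorov's criterion then bounds the moments of $|\xi|_x$. Put
\[
\Theta_x=1+|\xi|_x+\int_0^\infty e^{-\tau/2}\,\E_\xi|\xi^\tau|_x\,d\tau .
\]
Since $|\partial_\eta X-gX^1(\eta)|\le bg^2|\xi|_\x|\eta|_\x$, the bounds \eqref{vloc} follow from \eqref{cov}, \eqref{flow} and Lemma \ref{l4}.

By \eqref{flow} and Lemma \ref{l4}(ii), $\Theta_x$ is Lipschitz for $\|\cdot\|_2$ and for $\|\cdot\|_{r'}$. Hence $v=v[\Theta_x]$ is bounded in $\|\cdot\|_2$ and in $\|\cdot\|_r$. With $\tilde\Theta=\Theta_x-\E\Theta_x$ and $f=f(A_t)$, formula \eqref{cov} and Lemma \ref{l4}(iii) give
\[
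\E[\tilde\Theta^2|f|^2]=\E\,\partial_v(\tilde\Theta|f|^2)\le C\,\E|f|^2+C\,\E\big[|\tilde\Theta f|\,|\nabla_Af|\big].
\]
This implies \eqref{phib}.
\end{proof}

\subsection{Dressed electrons}
Let $\mathcal D(A)$ be multiplication by the bounded matrix function $1+g\s/(1+g^2\tr\s^*\s)$, where $\s=\s(A)$. On $L^2(\mu_0;\bigwedge^N\h_+)$ define
\[
\cJ=J\mathcal D^{\otimes N},\qquad h=k+\cL,\qquad \en\phi^2=\ip{\phi,(h+\alpha^2)\phi},
\]
and let $\cB_\delta$ be the spectral subspace $\{\cL\le\delta\}$. By \eqref{wick},
\begin{equation}\label{corr}
\ip{\cJ\phi',e^{-tK}\cJ\phi}=\E\ip{\phi'(A_t),\X_t\phi(A_0)},
\end{equation}
where
\[
\X_t=e^{ig\ip{\nu,\theta_t}}X_t^{\otimes N},\qquad X_t=P_+\mathcal D(A_t)^*G(t,0)\mathcal D(A_0)P_+ .
\]
By \eqref{res} and Lemma \ref{l1}, each entry of $X_t(x,y)$ is a local variable at $x$ of size $C_te^{-\kappa|x-y|}$. Likewise, each entry of $\X_t(\x,\y)$ is local at $\x$ and the nuclei, of size $C_te^{-\kappa|\x-\y|}$. The same holds without the factors $P_+$ and $\mathcal D$. We have $X_t^0=P_+e^{-t|D|}$.

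\begin{proposition}[Dressed states cover the low energies]\label{p1}
On $\cB_1$ we have $\|\cJ\phi\|=(1+O(g))\|\phi\|$ and $\|\cJ\phi-J\phi\|\le Cg\|\phi\|$. If $R\perp\cJ\cB_1$, then
\[
\ip{R,e^{-(K-Nm)}R}\le(1-c)\|R\|^2 .
\]
\end{proposition}
\begin{proof}
Put $\tilde K=K-Nm$ and $\Pi=P_+^{\otimes N}$. For $\phi,\phi'\in L^2(\mu_0;\bigwedge^N\h)$, consider
\[
\Delta_t=\ip{J\phi',e^{-t\tilde K}J\phi}-\ip{\phi',\Pi e^{-th}\phi}.
\]
The kernel in \eqref{wick} differs from its value at $\xi=0$ by at most $C_te^{-\kappa|\x-\y|}$ times a finite sum of terms $\min(1,g|\xi|_x)$. By \eqref{phib} and Lemma \ref{l3}, $|\Delta_t|\le C_tg\|\phi'\|\|\phi\|$ whenever $\phi$ lies in $\{\cL\le1\}$. Similarly, $\|(\mathcal D^{\otimes N}-1)\phi\|\le Cg\|\phi\|$ for such $\phi$. This proves the first two claims.

For $t\ge1$ and arbitrary $\phi,\phi'$, we claim that $|\Delta_t|\le C_tg^{1/2}\|\phi'\|\|\phi\|$. It suffices to bound $\E[f'(A_t)f(A_0)\min(1,g|\xi|_x)]$ for nonnegative unit vectors $f,f'$. Let $u=\E[|\xi|_x^2\,|A_0]$, so that $u\le C(1+\cL)$ by \eqref{phib}. The set $\{u\le1/g\}$ contributes at most $g^{1/2}$, by the Cauchy-Schwarz inequality. Its complement contributes at most
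\[
\|1_{u>1/g}\,\mathcal M_t\|\le g^{1/2}\|u^{1/2}e^{-t\cL}\|+C_tg^2\le C_tg^{1/2},
\]
which proves the claim.

Given $\phi$, let $\phi^\flat=\Pi e^{-th}1_{\cL\le1}\phi\in\cB_1$. Expanding the square and using these bounds,
\[
\|e^{-t\tilde K}J\phi-\cJ\phi^\flat\|\le(e^{-t}+C_tg^{1/4})\|\phi\| .
\]
Now write
\[
e^{-2t\tilde K}=e^{-t\tilde K}J_\up(J_\up^*J_\up)^{-1}J_\up^*e^{-t\tilde K}+e^{-t\tilde K}Qe^{-t\tilde K}.
\]
By Theorem \ref{t1}, we can fix $t$ large so that, for small $g$, every vector $e^{-2t\tilde K}\Psi$ is within $\frac12\|\Psi\|$ of $\cJ\cB_1$. Hence $\ip{R,e^{-2t\tilde K}R}\le\frac12\|R\|^2$, and Jensen's inequality concludes the proof.
\end{proof}

\subsection{Expansion of the correlation functions}
The operator $c_t=\E X_t$ is self-adjoint and translation invariant, and commutes with $\mathsf P$ and $\mathsf T$. The antiunitary $\mathsf{PT}$ preserves each two-dimensional momentum fiber of $\h_+$, and has square $-1$. Hence $c_t$ is a scalar function $c_t(p)$, which is even by parity. Put
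\[
n(t)=\E[e^{ig\ip{\nu,\theta_t}}]\,c_t(0)^N,\qquad \lambda_t=\log\frac{n(t)}{n(t+1)} .
\]
Each factor of $n$ has the form $\ip{\Phi,e^{-tK}\Phi}$, and so is log-convex. Therefore $\lambda_t$ is nonincreasing in $t$. By definition, it is also additive:
\begin{equation}\label{add}
\lambda_t(N,\nu)=\lambda_t(0,\nu)+N\lambda_t(1,0).
\end{equation}

\begin{lemma}[Self-energy]\label{l6}
We have $n(t)=e^{-Nmt}(1+O_t(\alpha))$ and $\lambda_t=\lambda_0+O_t(\alpha^2)$. Moreover,
\[
c_t(p)=c_t(0)\big(e^{-t\varepsilon(p)}+O_t(\alpha\varepsilon(p))\big).
\]
\end{lemma}
\begin{proof}
Expand $X_t$ to third order in $g\xi$. The remainder has expectation $O_t(g^4e^{-\kappa|x-y|})$, and the odd terms have mean zero. Thus the kernel of $c_t-X_t^0$ is $O_t(\alpha e^{-\kappa|x-y|})$. Since $c_t(p)$ is even, this gives the last claim.

By \eqref{res}, the quadratic term is an exponentially weighted integral of products of two linear functionals. For these, \eqref{cov} and \eqref{flow} give
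\[
\E[\ell\ell']=\E_\gamma[\ell\ell']+O(g^2)\|\grad\ell\|_2\|\grad\ell'\|_2 .
\]
Hence
\[
e^{mt}c_t(0)=1+g^2\varkappa_L(t)+O_t(g^4),
\]
uniformly in $L$, where $\varkappa_L(t)=O_t(1)$ does not depend on $g$.

To identify $\varkappa_L$, fix $L$ and let $g\to0$. Regular perturbation theory gives $\Omega=\Omega^{\rm free}+O_L(g)$ in the domain of $H_f$. For a constant unit spinor $u\in\h_+$ and $\nu=0$, we commute the Hamiltonian through the creation operator and find
\[
(K-m)\cJ u=g\big(D'(A)u+(\varepsilon+\omega)\s(A)u\big)\wedge\Omega^{\rm free}+O_L(g^2).
\]
By \eqref{cloud}, the bracket equals $(1-P_+)D'(A)u$. These states are already filled in $\Omega^{\rm free}$, so the first term vanishes. Therefore $\frac{d^2}{dt^2}\big(e^{mt}c_t(0)\big)=O_L(g^4)$, and $\varkappa_L$ is an affine function of $t$.

The same argument applies to $\E e^{ig\ip{\nu,\theta_t}}$, since $K\Omega=O_L(g^2)$. Hence $\log n(t)+Nmt$ is $O_t(\alpha)$, and is affine up to an error $O_t(\alpha^2)$, uniformly in $L$.
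\end{proof}

Let $V(\x)=\sum_{j<l}w(x_j-x_l)-\sum_j(w*\nu)(x_j)$. We recall that $|w(x)|\le C/(1+|x|)$ and, for $x\ne0$,
\begin{equation}\label{green}
w(x)=|x|^{-1}+O(|x|^{-2})+O(L^{-1}).
\end{equation}
This follows from the heat kernel estimates of \cite{LaL}, by splitting the time integral at $L^2$. As $L^{-1}\le\alpha$, Hardy's inequality gives $\|V\phi\|\le C\en\phi$.

\begin{lemma}[Factorization]\label{l7}
For $u,u'\in\bigwedge^N\h_+$,
\[
\big|\ip{u',\big(n(t)^{-1}\E\X_t-(1-\alpha tV)e^{-tk}\big)u}\big|\le C_t\alpha^{1/3}\en{u'}\en u .
\]
\end{lemma}
\begin{proof}
Fix the displacements $\x-\y$ and the spinor indices. All the bounds below carry a factor $C_te^{-\kappa|\x-\y|}$, which we omit. An entry of $\X_t$ is a product $Y_0Y_1\cdots Y_N$, where $Y_0=e^{ig\ip{\nu,\theta_t}}$ and $Y_j$ is an entry of $X_t(x_j,y_j)$. We have
\[
\E\prod_jY_j-\prod_j\E Y_j=\sum_{j\ge1}\Cov(Y_0\cdots Y_{j-1},Y_j)\prod_{l>j}\E Y_l .
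\]
By \eqref{cov} and \eqref{vloc}, the $j$-th term equals
\[
g^2\sum_{i<j}\E_\gamma[Y_i^1Y_j^1]\prod_{l\ne i,j}Y_l^0+O\Big(g^3\sum_x\big(|\grad Y_j^1|_x+g^{-2}\,\E|v_j'|_x\big)\Big),
\]
where $x$ runs over $x_1,\dots,x_{j-1}$ and the nuclei. By Lemma \ref{l4}(ii) with $q=r$, the summand of the error is a function of $x-x_j$ with bounded $\ell^{33/10}$ norm.

For $j\ge1$, the functional $Y_j^1+i\theta_t(x_j)Y_j^0$ is an exponentially weighted combination of values of $A$, $\s(A)$ and $\nabla\theta$. In Fourier space, the Gaussian covariances of these fields with one another and with $\theta$ are $O(1/\omega)$, up to factors linear in time. Since $1/\omega$ is square integrable in three dimensions, Plancherel's theorem gives
\[
g^2\E_\gamma[Y_i^1Y_j^1]=-\alpha t\,w(x_i-x_j)Y_i^0Y_j^0+\alpha\,\mathsf v(x_i-x_j),\qquad \|\mathsf v\|_{\ell^2}\le C,
\]
for $i\ge1$. For $i=0$, the main term is $\alpha t(w*\nu)(x_j)Y_j^0$, with errors of the same kind centered at the nuclei. The main terms add up to $-\alpha tV\X_t^0$.

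It remains to bound the errors as forms. For $q\ge3/2$, the H\"older and Sobolev inequalities in one variable give
\[
\ip{u,|\mathsf v|u}\le C\|\mathsf v\|_{\ell^q}\en u^{3/q}\|u\|^{2-3/q}\le C\|\mathsf v\|_{\ell^q}\,\alpha^{3/q-2}\en u^2 .
\]
The two kinds of error thus have relative sizes $\alpha^{3/2+10/11-2}=\alpha^{9/22}$ and $\alpha^{1/2}$. We sum over $\x-\y$ by the Cauchy-Schwarz inequality, and use Lemma \ref{l6} for $\prod_j\E Y_j$.
\end{proof}

\begin{proposition}[Main expansion]\label{p2}
Let $m(\phi',\phi)=\|\phi'\|\en\phi+\en{\phi'}\|\phi\|$. There is a Hermitian form $\mathsf c$, independent of $t$, with $|\mathsf c(\phi',\phi)|\le Cg\,m(\phi',\phi)$, such that for $0\le\delta\le1$ and $\phi,\phi'\in\cB_\delta$,
\[
\frac{\ip{\cJ\phi',e^{-tK}\cJ\phi}}{n(t)}=\ip{\phi',(e^{-th}-\alpha tV)\phi}+\mathsf c(\phi',\phi)+O_t\big(\alpha^{1/3}\en{\phi'}\en\phi+\alpha\delta^{1/30}m(\phi',\phi)\big).
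\]
\end{proposition}
\begin{proof}
The right side of \eqref{corr} is $\ip{\phi',\mathcal M_t(\E\X_t)\phi}$ plus a covariance. By Lemmas \ref{l3} and \ref{l7}, the first term divided by $n(t)$ is
\[
\ip{\phi',(e^{-th}-\alpha tV)\phi}+O_t(\alpha^{1/3}\en{\phi'}\en\phi).
\]
Here we also used $\|V\phi'\|\le C\en{\phi'}$ and $\|(1-e^{-tk}\mathcal M_t)\phi\|\le C_t\en\phi$.

For the covariance, we apply \eqref{cov} and \eqref{vloc} to each entry of $\X_t$. We do this for smooth $\phi,\phi'$ of compact support, let $T\to\infty$, and conclude by density. The derivative falls on $\phi'(A_t)$ or on $\phi(A_0)$. By Lemma \ref{l4}(iii) and \eqref{phib}, the contribution of $v'$ is at most
\[
C_tg^2\big(\|\omega^{1/30}\nabla_A\phi'\|(\|\phi\|+\|\nabla_A\phi\|)+(\|\phi'\|+\|\nabla_A\phi'\|)\|\omega^{1/30}\nabla_A\phi\|\big).
\]
By Lemma \ref{l3}, this is $O_t(\alpha\delta^{1/30}m(\phi',\phi))$.

By \eqref{res}, the part of $X_t^1$ that depends on $A$ is
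\begin{equation}\label{lin}
P_+\Big(\s(A_t)^*e^{-t|D|}+e^{-t|D|}\s(A_0)-\int_0^te^{-(t-s)|D|}D'(A_s)e^{-s|D|}\,ds\Big)P_+ .
\end{equation}
Taking its adjoint amounts to reversing time. The contribution of $g\grad\X_t^1$ is therefore
\begin{equation}\label{emit}
g\,\E\ip{\nabla_A\phi'(A_t),W_t\phi(A_0)}+g\,\E\ip{W_t\phi'(A_t),\nabla_A\phi(A_0)},\qquad W_t=\E_\gamma[A_t\otimes\X_t^1].
\end{equation}
By Lemma \ref{l4}(iii), the kernel of $W_t$, with values in the complexification of $\mathcal T$, is $O_t(e^{-\kappa|\x-\y|})$.

Take first $N=1$, and apply $e^{mt}$ times \eqref{lin} to a constant spinor $u\in\h_+$. Conditioning on $A_t$ under $\gamma$ replaces $A_s$ by $e^{-(t-s)\omega}A_t$. By \eqref{cloud}, the result is
\[
P_+\s(A_t)^*u+e^{-t(\varepsilon+\omega)}\s(A_t)u+\big(1-e^{-t(\varepsilon+\omega)}\big)\s(A_t)u=P_+\s(A_t)^*u+\s(A_t)u .
\]
Hence $e^{mt}W_t-W_0$ annihilates constants. By Schur's test, $\|(e^{mt}W_t-W_0)u\|\le C_t\|\nabla u\|$ for all $u$. For general $N$, $W_t$ is a sum of such one-body terms, each multiplied by $e^{-t|D|}$ in the other variables. Thus
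\[
\|(e^{Nmt}W_t-W_0)\phi\|\le C_t\en\phi .
\]
Moreover $\E|\phi(A_t)-\phi(A_0)|^2=2\ip{\phi,(1-\mathcal M_t)\phi}\le C_t\en\phi^2$. So \eqref{emit}, divided by $n(t)$, equals
\[
\mathsf c(\phi',\phi):=g\ip{\nabla_A\phi',W_0\phi}+g\ip{W_0\phi',\nabla_A\phi}
\]
up to an error $O_t(g\en{\phi'}\en\phi)$.
\end{proof}

\subsection{The Schr\"odinger operator}
Let $\mathcal G^\alpha$ be the span of the $\varphi_i^\alpha$.

\begin{lemma}[Continuum limit]\label{l8}
Fix $t\ge0$, and let $h_t=e^{-tk}(1-e^{-k})+\alpha V$. As $\alpha\to0$ and $\alpha L\to\infty$, unit vectors $u\in\bigwedge^N\h_+$ satisfy
\[
\ip{u,h_tu}\ge\alpha^2\bar m\,(I_N-o(1)).
\]
Equality holds, up to $o(\alpha^2)$, for some $u$ with $\en u=O_t(\alpha)$. If $1\le N<Z+1$, one may add $c\,\alpha^2\dist(u,\mathcal G^\alpha)^2$ to the lower bound, with $c$ independent of $t$.
\end{lemma}
\begin{proof}
The projection $u\mapsto u^\up$ is a bijection from $\bigwedge^N\h_+$ to $\bigwedge^N\h_\up$. In Fourier space, $|\hat u^\up|^2=b_1|\hat u|^2$, where $2^{-N}\le b_1\le1$ and $b_1=1+O(|\mathbf p|^2)$. Define $b_2>0$ by
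\[
b_1b_2^2\,\frac{|\mathbf p|^2}{2\bar m}=e^{-tk}(1-e^{-k}).
\]
It is bounded above and below, and $b_2=1+O_t(|\mathbf p|)$.

Let $\varphi$ be the trigonometric polynomial on $(\R/L\Z)^{3N}$ with coefficients $b_2\hat u^\up$. Let $u^\sharp$ be the step function defined by $u$. Then the kinetic part of $\ip{u,h_tu}$ equals $\|\nabla\varphi\|^2/2\bar m$, and $\|u^\sharp-\varphi\|\le C_t\|\nabla\varphi\|$. By \eqref{green} and Hardy's inequality, $\ip{u,Vu}$ differs from the continuum Coulomb energy of $\varphi$ by $O_t(\|\nabla\varphi\|^2+L^{-1}\|\varphi\|^2)$. Rescaling lengths by $\alpha\bar m$, we obtain
\[
\ip{u,h_tu}=\alpha^2\bar m\big(\ip{\varphi,H^{\rm tor}\varphi}+o(1)\|\varphi\|_{H^1}^2\big),\qquad \|u^\sharp-\varphi\|\le C_t\alpha\|\varphi\|_{H^1}.
\]
Here $H^{\rm tor}$ is the Schr\"odinger operator on the torus of side $\alpha\bar mL\to\infty$, with Coulomb potentials given by the inverse distance. The function $\varphi$ ranges over all antisymmetric trigonometric polynomials with frequencies in a cube of side $2\pi/(\alpha\bar m)$. The upper bound follows by truncating the Fourier series of smooth trial functions of compact support.

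For the lower bound, note that $\|\varphi\|_{H^1}^2\le C\ip{\varphi,(H^{\rm tor}+C)\varphi}$. Use the IMS formula to localize each electron either in the ball of radius $\alpha\bar mL/4$, or outside the ball of half that radius. This costs $o(1)$. On the piece where all electrons are inside, $H^{\rm tor}$ is the Schr\"odinger operator of the whole space. On the other pieces, $H^{\rm tor}\ge I_{N-1}-o(1)$. This proves the lower bound. If $N<Z+1$, the spectral gap above $I_N$ and the inequality $I_{N-1}>I_N$ give the additional term.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $\Psi\in\mathbb H_N$ be a normalized ground state, with $K\Psi=E\Psi$.

\step{Step 1: a priori bounds} Let $B=1-e^{\lambda_0-K}$. For $\phi\in\cB_1$, put
\[
\mathsf e(\phi)=\alpha^{1/3}\en\phi^2+\alpha\|\phi\|\en\phi .
\]
By Lemma \ref{l6}, $e^{t\lambda_0}n(t)=n(0)(1+O(\alpha^2))$ for $t=1,2$. Proposition \ref{p2}, used at $t=0,1,2$, then gives
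\begin{equation}\label{apr}
\ip{\cJ\phi,B\cJ\phi}=\ip{\phi,(1-e^{-h})\phi}+O(\mathsf e(\phi)),\qquad
\|e^{\lambda_0-K}\cJ\phi-\cJ e^{-h}\phi\|^2=O(\mathsf e(\phi)).
\end{equation}
In the second estimate the main terms cancel. The terms in $\mathsf c$ add up to its value on $(1-e^{-h})\phi$, which is $O(g\en\phi^2)$. A trial state with $\en\phi=O(\alpha)$ now shows that $\ip{\Psi,B\Psi}\le C\alpha^2$.

Write $\Psi=\cJ\phi+R$, with $\phi\in\cB_1$ and $R\perp\cJ\cB_1$. Proposition \ref{p1} gives $\ip{R,BR}\ge c\|R\|^2$, and \eqref{apr} gives $|\ip{R,B\cJ\phi}|\le C\|R\|\mathsf e(\phi)^{1/2}$. Since $1-e^{-h}\ge ch$ on $\cB_1$, we obtain
\[
\ip{\Psi,B\Psi}\ge c\big(\en\phi^2+\|R\|^2\big)-C\alpha^2 .
\]
Therefore
\begin{equation}\label{apr2}
\en\phi+\|R\|\le C\alpha,\qquad E=\lambda_0+O(\alpha^2).
\end{equation}

\step{Step 2: upper bound} Consider the nonnegative quadratic form
\[
\mathcal Q_t(\Phi)=\ip{\Phi,e^{-t(K-E)}(1-e^{-(K-E)})\Phi}\le\|\Phi\|^2/t .
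\]
It vanishes on $\Psi$. Let $\chi\in\cB_\delta$ with $\en\chi=O_t(\alpha)$. We use Proposition \ref{p2} at $t$ and $t+1$, together with $E-\lambda_t=O_t(\alpha^2)$. The terms in $\mathsf c$ cancel, and
\begin{equation}\label{Qt}
\mathcal Q_t(\cJ\chi)=\ip{\chi,\big(e^{-th}(1-e^{-h})+\alpha V+\lambda_t-E\big)\chi}+O_t\big((\delta^{1/30}+\alpha^{1/3})\alpha^2\big).
\end{equation}
Take $\delta=0$, and take for $\chi$ the trial vector of Lemma \ref{l8}. Since $\mathcal Q_t\ge0$, we get, for every fixed $t$,
\begin{equation}\label{upper}
E\le\lambda_t+\alpha^2\bar m\,(I_N+o(1)).
\end{equation}

\step{Step 3: lower bound} Fix an integer $n\ge1$. Starting from $\delta_0=1$, define $t_i=n/\delta_{i-1}$ and $0<\delta_i<\delta_{i-1}$ for $1\le i\le n$. We take $\delta_i$ so small that
\[
t_i\delta_i+C_{t_i}\delta_i^{1/30}\le1/n ,
\]
where $C_t$ is the constant in \eqref{Qt} for vectors satisfying the bound in \eqref{apr2}. These numbers do not depend on $\alpha$ or $L$.

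The spectral subspaces of $\cL$ are orthogonal for $\en\cdot$. By \eqref{apr2}, there is therefore an index $i$ such that the decomposition
\[
\phi=\chi+\chi'+\chi'',\qquad \chi=1_{\cL\le\delta_i}\phi,\qquad \chi''=1_{\cL>\delta_{i-1}}\phi,
\]
satisfies $\en{\chi'}^2\le C\alpha^2/n$. Also $\|\chi''\|^2\le C\alpha^2/\delta_{i-1}$ and $\|\phi-\chi\|=o(1)$, so that $\|\chi\|=1+o(1)$.

Put $t=t_i$. By \eqref{apr} and \eqref{apr2},
\[
\mathcal Q_t(\cJ\chi')\le\mathcal Q_0(\cJ\chi')\le C\en{\chi'}^2,\qquad \mathcal Q_t(\cJ\chi''+R)\le\frac{C\alpha^2}{t\,\delta_{i-1}} .
\]
As $\mathcal Q_t(\Psi)=0$, the triangle inequality gives $\mathcal Q_t(\cJ\chi)\le C\alpha^2/n$. On $\cB_{\delta_i}$ we have
\[
e^{-th}(1-e^{-h})\ge(1-1/n)\,e^{-tk}(1-e^{-k}).
\]
For small $\alpha$, \eqref{Qt} therefore yields
\begin{equation}\label{low}
\ip{\chi,(h_t+\lambda_t-E)\chi}\le C\alpha^2/n .
\end{equation}
Apply Lemma \ref{l8} to $\chi(A)$ for each $A$. Since $\lambda_t$ is nonincreasing, we find
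\[
E\ge\lambda_s+\alpha^2\bar m\,(I_N-C/n-o(1))\qquad\text{for all }s\ge t_n .
\]
Together with \eqref{upper}, this shows that
\[
\lim_{s\to\infty}\ \limsup_{\alpha\to0,\ \alpha L\to\infty}\ \alpha^{-2}\big|E(N,\nu)-E(0,0)-\lambda_s(N,\nu)-\alpha^2\bar mI_N\big|=0 .
\]
The same holds for $(0,\nu)$ and $(1,0)$, whose Schr\"odinger energies are zero. By \eqref{add}, the terms $\lambda_s$ cancel in $E(N,\nu)-E(0,\nu)-Nm_*$. This proves the energy asymptotics.

\step{Step 4: ground states} Let $N<Z+1$. By \eqref{upper}, \eqref{low} and the last part of Lemma \ref{l8},
\[
\int\dist(\chi(A),\mathcal G^\alpha)^2\,d\mu_0\le C/n+o(1).
\]
On the other hand, $\|\Psi-J\chi\|=o(1)$ by Proposition \ref{p1} and \eqref{apr2}. Since $\|J\|\le C$ and $n$ is arbitrary, Theorem \ref{t2} is proved. \qed

\end{document}
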